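# A short proof of the Gao–Wang–Yin theorems on kernel specification tests with long-memory errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Wang and Yin (2013) studied the null distribution of a kernel specification test with long-memory errors, using separate arguments for random and fixed designs. We give one elementary argument for both. Given the design, the statistic is a quadratic form in the innovations, and the bandwidth conditions for normality make a row-sum bound on its operator norm sufficient. The only central limit theorem we quote is Lyapunov's. We need four moments instead of six, and no sign condition on the moving-average coefficients. Some of the published statements need corrections, and we show that each correction is necessary.

## 1. Results

### 1.1 Setting

Let
$$
Y_t=m_{\theta_0}(X_t)+e_t,\qquad e_t=\sum_{k\in\mathbb Z}\psi_{t-k}\xi_k,\qquad 1\le t\le n.
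$$
Here $\sum\psi_j^2<\infty$, and the $\xi_k$ are i.i.d. with mean 0, variance 1 and finite fourth moment. We assume
$$
\gamma(k):=Ee_te_{t+k}\sim\eta|k|^{-\alpha},\qquad 0<\alpha<1,\quad \eta>0 .
$$
Let $K$ be a bounded symmetric probability density, and let $h=h_n\to0$. With residuals $\hat e_t=Y_t-m_{\tilde\theta}(X_t)$, put
$$
W_{st}=K\Big(\frac{X_s-X_t}{h}\Big)1_{s\ne t},\qquad M=e^\top We,\qquad \hat M=\hat e^\top W\hat e,
$$
and $\bar\gamma(k)=n^{-1}\sum_{t=1}^{n-|k|}\hat e_t\hat e_{t+|k|}$. The two designs are as follows.

**(R)** The $X_t$ are i.i.d., independent of $(e_t)$, with a bounded continuous density $f$.

**(F)** $X_t=t/n$ and $\frac12<\alpha<1$. The kernel is continuous almost everywhere, and $K(x)\le C(1+|x|)^{\beta-1}$ for some $0<\beta<\alpha-\frac12$.

Statements about $\hat M$ also use the following assumption.

**(E)** The estimators satisfy $|\tilde\theta-\theta_0|=O_P(n^{-1/2})$ and $|\tilde\alpha-\alpha|+|\tilde\eta-\eta|=O_P(1/w_n)$, where $w_n/\log n\to\infty$. For $\theta$ near $\theta_0$ and $x$ in the range of the design, the gradient $\dot m$ at $\theta_0$ satisfies
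$$
|\dot m(x)|\le H(x),\qquad |m_\theta(x)-m_{\theta_0}(x)-(\theta-\theta_0)^\top\dot m(x)|\le|\theta-\theta_0|^2H(x). \tag{1}
$$
Here $EH(X_1)^2<\infty$ under (R), and $H$ is bounded under (F).

For the random design, put $\varphi=\int f^2$ and $\hat\varphi=(n^2h)^{-1}\sum_{s,t=1}^nK((X_s-X_t)/h)$, and define
$$
\sigma_1^2=2n^2h\,\gamma(0)^2\varphi\int K^2,\qquad \sigma_2=\frac{2\eta\varphi\, n^{2-\alpha}h}{(1-\alpha)(2-\alpha)}.
$$
Obtain $\hat\sigma_1,\hat\sigma_2$ by replacing $\gamma(0),\varphi,\alpha,\eta$ with $\bar\gamma(0),\hat\varphi,\tilde\alpha,\tilde\eta$.

**Theorem 1** ([GWY], Theorems 2.1 and 2.3). *Assume (R).*

*(i) If $n^{2-2\alpha}h\to0$ and $nh\to\infty$, then $M/\sigma_1\Rightarrow N(0,1)$. Under (E), also $\hat M/\hat\sigma_1\Rightarrow N(0,1)$.*

*(ii) If $n^{2-2\alpha}h\to\infty$, then $M/\sigma_2\Rightarrow\chi_1^2$. Under (E), also*
$$
\Big(1+\frac{K(0)}{\varphi nh}\Big)\frac{\hat M}{\hat\sigma_2}\Rightarrow\chi^2_1 .
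$$
*In particular $\hat M/\hat\sigma_2\Rightarrow\chi_1^2$ if $nh\to\infty$, which is automatic for $\alpha\ge\frac12$.*

For the fixed design, put $b=nh$ and $\mathcal D=\{(x,y,z):x>0,\ y>0,\ z>x\}$, and define
$$
G_a(x,y,z)=(xy)^{-a}\,[K(z)K(x+y-z)+K(z-x)K(z-y)],
$$
$$
\sigma_3^2=8\eta^2nb^{3-2\alpha}\int_{\mathcal D}G_\alpha,\qquad
\hat\sigma_3^2=8\tilde\eta^2nb^{3-2\tilde\alpha}\int_{\mathcal D\cap[1/n,n]^3}G_{\tilde\alpha}.
$$
Let $\hat\gamma(k)=\bar\gamma(k)$ for $|k|\le b^{1/3}$, and $\hat\gamma(k)=\tilde\eta|k|^{-\tilde\alpha}$ otherwise. Put
$$
\hat c=\sum_{s,t}W_{st}\hat\gamma(s-t),\qquad D_n=2\sum_{b^{1/3}<k<n}(n-k)K(k/b)\,\big(\gamma(k)-\eta k^{-\alpha}\big).
$$

**Theorem 2** ([GWY], Theorems 2.2 and 2.4). *Assume (F) and $nh\to\infty$. Then $(M-EM)/\sigma_3\Rightarrow N(0,1)$. If (E) holds and $w_n\sqrt h/\log n\to\infty$, then*
$$
(\hat M-\hat c-D_n)/\hat\sigma_3\Rightarrow N(0,1).
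$$
*The deterministic term $D_n$ can be omitted if and only if $D_n=o(\sigma_3)$.*

### 1.2 Relation to the published statements

Theorem 1 contains Theorem 2.3 of [GWY] as printed. Their Theorems 2.1, 2.2 and 2.4 are false if read literally, and our statements depart from them in two ways.

- We state two hypotheses that their proofs use tacitly: the envelope (1) in the random design, and some continuity of $K$ in the fixed design. In the fixed design, (1) follows from their Assumption 2.6.
- We correct three normalising or centring terms: the factor in Theorem 1(ii), the domain $\mathcal D$, and $D_n$.

Section 6 shows that none of these five changes can be omitted. It is not needed for the proofs. We cover the full published ranges of $\alpha$, $\beta$, $h$ and $w_n$.

### 1.3 Previous work and what is new

The only earlier proof I know is that of [GWY]. It rests on six lemmas, A.1–A.6. Their proofs, and the three final estimates for Theorem 2.2, are deferred to a separate report.

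Asymptotic normality of a quadratic form in independent variables with small operator norm is classical [R, dJ, GL, BGK1]. Lemma 3 below is a version of this fact. We include its proof, which is Lindeberg's replacement argument in the spirit of Rotar' [R].

Writing a test statistic as a form in the innovations is also familiar. It is done in [GWY] for the fixed design and in [GQ] for series tests. The general theorems of [BGK2, GK] concern Toeplitz forms of one-sided linear processes under regularity conditions on the filter or the spectral density. Those conditions are not assumed here.

What is new is the reduction of both designs to this one criterion, and the short verification of its hypotheses.

| Step | In [GWY] | Here |
|---|---|---|
| Normality, random design | Conditioning on the errors, Hoeffding decomposition, Berry–Esseen bound for weighted U-statistics | Conditioning on the design, Lemma 3, a row sum, second moments |
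| Normality, fixed design | A second Berry–Esseen bound, an eightfold singular integral | Lemma 3, a row sum |
| Variance, fixed design | Symmetrisation and boundary estimates | Dominated convergence |
| Diagonal, fixed design | Requires $\psi_j\ge0$ | Cauchy–Schwarz, any signs |
| Residuals | A separate argument for each design | One lemma |

The assumptions $E\xi_0^6<\infty$ and $\psi_j\ge0$ of [GWY] are not needed.

## 2. The criterion

We write $|v|$ for the Euclidean norm, $S(v)$ for the sum of the coordinates, and $\|\cdot\|$ for the operator norm. Constants $C$ do not depend on $n$, and we take $h\le1$. We use two standard facts.

- The norm of a symmetric matrix is at most its largest absolute row sum.
- (Lyapunov.) Let $\zeta_k$ be i.i.d. with mean 0, variance 1 and finite third absolute moment. If $\sum_kc_{nk}^2\to1$ and $\sup_k|c_{nk}|\to0$, then $\sum_kc_{nk}\zeta_k\Rightarrow N(0,1)$.

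Let $\Psi$ be the matrix with columns $v_k=(\psi_{t-k})_{t=1}^n$, $k\in\mathbb Z$. Then $e=\sum_k v_k\xi_k$ has covariance matrix $\Gamma=\Psi\Psi^\top=(\gamma(s-t))$. The asymptotics of $\gamma$ give
$$
\|\Gamma\|\le Cn^{1-\alpha},\qquad \sum_{s,t}|\gamma(s-t)|\le Cn^{2-\alpha}, \tag{2}
$$
$$
\nu_n^2:=\sum_kS(v_k)^2=\sum_{s,t}\gamma(s-t)\sim\frac{2\eta\, n^{2-\alpha}}{(1-\alpha)(2-\alpha)}. \tag{3}
$$

For a deterministic $n\times n$ matrix $B$, put $(a_{kl})=\Psi^\top B\Psi$. Then
$$
V(B):=\sum_{k,l}a_{kl}^2=\sum_{s,t,s',t'}B_{st}B_{s't'}\gamma(s-s')\gamma(t-t'), \tag{4}
$$
$$
e^\top Be-\operatorname{tr}B\Gamma=\sum_{k\ne l}a_{kl}\xi_k\xi_l+\sum_ka_{kk}(\xi_k^2-1). \tag{5}
$$
Terms belonging to different sets $\{k,l\}$ are orthogonal. Hence the series converge in $L^2$, and $\operatorname{Var}(e^\top Be)\le CV(B)$.

**Lemma 3.** *Let $W=W_n$ be any symmetric random matrices independent of $e$, and let $\sigma=\sigma_n>0$ be constants. Suppose that, in probability,*

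*(a) $2V(W)/\sigma^2\to1$;*

*(b) $n^{1-\alpha}\|W\|/\sigma\to0$;*

*(c) $\sum_k(v_k^\top Wv_k)^2/\sigma^2\to0$.*

*Then $(e^\top We-\operatorname{tr}W\Gamma)/\sigma\Rightarrow N(0,1)$.*

*Proof.* By passing to subsequences along which (a)–(c) hold almost surely, and conditioning, we may take $W$ deterministic. Apply (5) with $B=W/\sigma$. The matrix $A=(a_{kl})$ satisfies $\|A\|\le\|\Gamma\|\|W\|/\sigma\to0$.

By (c), the diagonal sum in (5) tends to 0 in $L^2$. Delete it. Then delete all indices outside a finite set, chosen so large that the $L^2$ error tends to 0. These operations at most double the norm. We are left with $\xi^\top A\xi$, where $A$ is finite and symmetric with zero diagonal, $2\sum a_{kl}^2\to1$ and $\|A\|\to0$.

Replace the $\xi_k$, one at a time, by independent standard normal variables $Z_k$. At step $k$ the form changes from $U+2L\xi_k$ to $U+2LZ_k$, where $(U,L)$ is independent of $(\xi_k,Z_k)$. Here $L=\sum_la_{kl}\zeta_l$, with each $\zeta_l$ equal to $\xi_l$ or $Z_l$. With $r_k^2=\sum_la_{kl}^2\le\|A\|^2$, we have
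$$
E|L|^3\le(EL^4)^{3/4}\le Cr_k^3.
$$
The first two moments of $\xi_k$ and $Z_k$ agree. By Taylor's formula, the total change in the characteristic function at $u$ is therefore at most
$$
C|u|^3\sum_kr_k^3\le C|u|^3\|A\|\sum_{k,l}a_{kl}^2\to0 .
$$

Finally, since $\operatorname{tr}A=0$, the form $Z^\top AZ$ has the law of $\sum_j\lambda_j(Z_j^2-1)$, where the $\lambda_j$ are the eigenvalues of $A$. As $2\sum\lambda_j^2\to1$ and $\max|\lambda_j|\to0$, Lyapunov's theorem applies. ∎

## 3. The form $M$ in the random design

We have $\sigma_1\asymp n\sqrt h$ and $\sigma_2\asymp n^{2-\alpha}h$. Thus $\sigma_2=o(\sigma_1)$ in case (i), and $\sigma_1=o(\sigma_2)$ in case (ii). In both cases $n^2h\to\infty$.

A change of variables and dominated convergence give
$$
E(W_{12}\mid X_1)\le Ch,\qquad \mu:=EW_{12}\sim h\varphi,\qquad EW_{12}^2\sim h\varphi\int K^2 .
$$
Consequently
$$
EW_{st}W_{s't'}\le Ch^2\quad\text{unless }\{s,t\}=\{s',t'\}. \tag{6}
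$$

**Lemma 4.** *For every $v\in\mathbb R^n$,*
$$
E\big(v^\top Wv-\mu S(v)^2\big)^2\le C\big(h|v|^4+h^3S(v)^4\big).
$$

*Proof.* Write $S=S(v)$. The mean of $v^\top Wv$ is $\mu S^2-\mu|v|^2$. Entries of $W$ with disjoint index pairs are independent, so the variance is
$$
2\operatorname{Var}(W_{12})\sum_{s\ne t}v_s^2v_t^2+4\operatorname{Cov}(W_{12},W_{13})\sum_sv_s^2\Big\{(S-v_s)^2-\sum_{t\ne s}v_t^2\Big\}.
$$
This is at most $C(h|v|^4+h^2|v|^2S^2)$. Now use $2h^2|v|^2S^2\le h|v|^4+h^3S^4$. ∎

The same proof applies to the kernel $K^2$. Taking $v=(1,\dots,1)$ gives
$$
\frac1{n^2h}\sum_{s,t}W_{st}\to\varphi,\qquad \frac1{n^2h}\sum_{s,t}W_{st}^2\to\varphi\int K^2\qquad\text{in probability.} \tag{7}
$$

**Case (ii).** We have $S(e)=\sum_kS(v_k)\xi_k$. By Cauchy–Schwarz, $S(v_k)^2\le n\gamma(0)=o(\nu_n^2)$, so Lyapunov's theorem gives $S(e)/\nu_n\Rightarrow N(0,1)$. Apply Lemma 4 conditionally on $e$, with $v=e$. Since $|e|^2=O_P(n)$,
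$$
M=\mu S(e)^2+O_P(\sigma_1+\sqrt h\,\sigma_2).
$$
As $\mu\nu_n^2\sim\sigma_2$ by (3), we obtain $M/\sigma_2\Rightarrow\chi_1^2$.

**Case (i).** Here $n^{1-2\alpha}=n^{2-2\alpha}h/(nh)\to0$, so $\alpha>\frac12$ and $\sum_k\gamma(k)^2<\infty$. By (2), $E|\operatorname{tr}W\Gamma|\le C\sigma_2=o(\sigma_1)$. It remains to check the hypotheses of Lemma 3 with $\sigma=\sigma_1$.

(a) In (4), the terms with $(s',t')=(s,t)$ sum to $\gamma(0)^2\sum W_{st}^2=(\frac12+o_P(1))\sigma_1^2$, by (7). By (6) and (2), the other terms have total expected absolute value at most
$$
Ch\sum_{s,t}\gamma(s-t)^2+Ch^2\Big(\sum_{s,t}|\gamma(s-t)|\Big)^2\le C(nh+\sigma_2^2)=o(\sigma_1^2).
$$

(b) Given $X_s$, the entries of row $s$ are independent, nonnegative and bounded, with means at most $Ch$. Their sum $R_s$ therefore satisfies $E\exp R_s\le\exp(C_0nh)$ for a constant $C_0$. By Markov's inequality and a union bound, $\|W\|\le\max_sR_s\le C_0nh+2\log n$ with probability at least $1-1/n$. Moreover,
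$$
\frac{n^{1-\alpha}(nh+\log n)}{n\sqrt h}=n^{1-\alpha}\sqrt h+\frac{n^{1/2-\alpha}\log n}{\sqrt{nh}}\to0 .
$$

(c) We have $|v_k|^2\le\gamma(0)$ and $\sum_k|v_k|^2=n\gamma(0)$. Lemma 4 gives
$$
E\sum_k(v_k^\top Wv_k)^2\le C\sum_k\big(h|v_k|^4+h^2S(v_k)^4\big)\le C(nh+h^2\nu_n^4)=o(\sigma_1^2).
$$

Hence $M/\sigma_1\Rightarrow N(0,1)$. ∎

## 4. The form $M$ in the fixed design

Put $\kappa(x)=(1+|x|)^{\beta-1}$ and $\tau^2=nb^{3-2\alpha}$. For $\beta+\frac12<a<1$, let $p(w)=\int|x|^{-a}\kappa(w-x)\,dx$. This function is bounded on $[-1,1]$, and by scaling
$$
p(w)\le\int|x|^{-a}|w-x|^{\beta-1}dx=C|w|^{\beta-a}.
$$
The substitution $w=x+z$ therefore gives
$$
\int_{\mathbb R^3}|xy|^{-a}\kappa(z)\kappa(x+y+z)\,dx\,dy\,dz=\int p^2<\infty . \tag{8}
$$

Next, splitting according to the signs of $x$ and $y$,
$$
J_a:=\int_{\mathbb R^3}|xy|^{-a}K(z)K(x+y+z)\,dx\,dy\,dz=2\int_{x,y>0,\ z\in\mathbb R}G_a=4\int_{\mathcal D}G_a . \tag{9}
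$$
The last equality holds because $(x,y,z)\mapsto(y,x,x+y-z)$ preserves $G_a$ and exchanges $\{z>x\}$ with $\{z<x\}$. Thus $\sigma_3^2=2\eta^2J_\alpha\tau^2$, with $0<J_\alpha<\infty$. We check the hypotheses of Lemma 3 with $\sigma=\sigma_3$.

(a) In (4), put $i=s'-s$, $j=t-t'$ and $k=s-t$. Then
$$
\frac{V(W)}{\tau^2}=\frac1{b^3}\sum_{i,j,k\in\mathbb Z}\frac{N_{ijk}}n\;b^\alpha\gamma(i)\;b^\alpha\gamma(j)\;K\Big(\frac kb\Big)K\Big(\frac{i+j+k}b\Big),
$$
where $N_{ijk}$ counts the quadruples with these differences and with $s\ne t$, $s'\ne t'$. Always $N_{ijk}\le n$. If $k$ and $i+j+k$ are nonzero, then $N_{ijk}\ge n-|i|-|j|-|k|$.

Write the right side as an integral over $\mathbb R^3$ by setting $(i,j,k)=(\lfloor bx\rfloor,\lfloor by\rfloor,\lfloor bz\rfloor)$. Since $b\to\infty$ and $b/n\to0$, the integrand tends almost everywhere to $\eta^2|xy|^{-\alpha}K(z)K(x+y+z)$. Since $b^\alpha|\gamma(\lfloor bx\rfloor)|\le C|x|^{-\alpha}$, it is dominated by a multiple of the integrand in (8) with $a=\alpha$. So $V(W)/\tau^2\to\eta^2J_\alpha$.

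(b) The row sums of $W$ are at most $C\sum_{k=1}^n(k/b)^{\beta-1}\le Cbh^{-\beta}$. Hence
$$
n^{1-\alpha}\|W\|/\tau\le Ch^{\alpha-1/2-\beta}\to0 .
$$

(c) We use the standard proof of Bessel's inequality for almost orthogonal vectors (compare [B]). Extend $W$ by zero to $\mathbb Z^2$, and let $u_k=(\psi_{s-k}\psi_{t-k})_{s,t\in\mathbb Z}$. In $\ell^2(\mathbb Z^2)$ we have
$$
c_k:=v_k^\top Wv_k=\langle W,u_k\rangle,\qquad \langle u_k,u_l\rangle=\gamma(k-l)^2.
$$
For $k,l$ ranging over any finite set, Cauchy–Schwarz gives
$$
\Big(\sum_kc_k^2\Big)^2=\Big\langle W,\sum_kc_ku_k\Big\rangle^2\le\langle W,W\rangle\sum_{k,l}c_kc_l\gamma(k-l)^2\le\langle W,W\rangle\sum_{j\in\mathbb Z}\gamma(j)^2\sum_kc_k^2 .
$$
Therefore $\sum_kc_k^2\le C\sum_{s,t}W_{st}^2\le Cnb\int\kappa^2=o(\tau^2)$.

Since $EM=\operatorname{tr}W\Gamma$, we obtain $(M-EM)/\sigma_3\Rightarrow N(0,1)$. ∎

## 5. Estimated parameters

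Assume (E). Put $\mathbf H=(H(X_t))_{t\le n}$ and $q^2=E|W\mathbf H|^2$.

**Lemma 5.** *In either design, $|\hat e-e|=O_P(1)$ and $\hat M-M=O_P(n^{-\alpha/2}q)$.*

*Proof.* Let $\delta=\theta_0-\tilde\theta$ and $d=\hat e-e$, so that $\hat M-M=2e^\top Wd+d^\top Wd$. By (1), with probability tending to one,
$$
d=\sum_j\delta_jg_j+r,\qquad |r_t|\le|\delta|^2H(X_t),\qquad |d_t|\le2|\delta|H(X_t),
$$
where $g_j=(\dot m_j(X_t))_{t\le n}$. Both $|e|$ and $|\mathbf H|$ are $O_P(\sqrt n)$, and in particular $|d|=O_P(1)$. Since $W$ has nonnegative entries,
$$
|d^\top Wd|+|e^\top Wr|\le|\delta|^2(4|\mathbf H|+|e|)\,|W\mathbf H|=O_P(n^{-1/2}q).
$$
By independence and (2), $E(e^\top Wg_j)^2\le\|\Gamma\|\,E|Wg_j|^2\le Cn^{1-\alpha}q^2$. Hence $\delta_je^\top Wg_j=O_P(n^{-\alpha/2}q)$. ∎

We need two more estimates. First, (E) gives
$$
\sup_{1\le x\le n}\Big|\frac{\tilde\eta x^{-\tilde\alpha}}{\eta x^{-\alpha}}-1\Big|=O_P\Big(\frac{\log n}{w_n}\Big). \tag{10}
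$$
Second, if $\alpha>\frac12$ and $0\le\ell=\ell_n\le\sqrt n$, then
$$
\sum_{0\le k\le\ell}|\bar\gamma(k)-\gamma(k)|=O_P\big((\ell+1)n^{-1/2}\big). \tag{11}
$$
Indeed, replacing $\hat e$ by $e$ changes every $\bar\gamma(k)$ by at most $(2|e||d|+|d|^2)/n=O_P(n^{-1/2})$. The resulting average $n^{-1}\sum_{t\le n-k}e_te_{t+k}$ has bias at most $k\gamma(0)/n$ in absolute value. By (4) and (5), its variance is at most $Cn^{-2}\sum_{s,s'}\gamma(s-s')^2\le C/n$, uniformly in $k$.

**End of the proof of Theorem 1.** Expand $|W\mathbf H|^2$. Use $2H(X_t)H(X_{t'})\le H(X_t)^2+H(X_{t'})^2$, and integrate out the other variables with $E(W_{12}\mid X_1)\le Ch$. This gives $q^2\le C(n^2h+n^3h^2)$. By Lemma 5,
$$
\hat M-M=O_P\big(n^{-\alpha/2}\sigma_1+n^{(\alpha-1)/2}\sigma_2\big)=o_P(\sigma_1+\sigma_2).
$$
By (7), $\hat\varphi=\varphi+K(0)/(nh)+o_P(1)$. In case (i), (11) with $\ell=0$ now gives $\hat\sigma_1/\sigma_1\to1$ in probability. In case (ii), (10) gives
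$$
\hat\sigma_2/\sigma_2=(1+o_P(1))\Big(1+\frac{K(0)}{\varphi nh}\Big).
$$
Section 3 and Slutsky's lemma finish the proof. ∎

**End of the proof of Theorem 2.** Here $q\le C\sqrt n\|W\|$. Lemma 5 and step (b) of Section 4 give $\hat M-M=o_P(\tau)$. Next,
$$
\begin{aligned}
\hat c+D_n-EM={}&2\sum_{1\le k\le b^{1/3}}(n-k)K(k/b)\big(\bar\gamma(k)-\gamma(k)\big)\\
&+2\sum_{b^{1/3}<k<n}(n-k)K(k/b)\big(\tilde\eta k^{-\tilde\alpha}-\eta k^{-\alpha}\big).
\end{aligned}
$$
By (11), the first sum is $O_P(\sqrt n\,b^{1/3})=o_P(\tau)$. Since
$$
n\sum_{k\ge1}\kappa(k/b)k^{-\alpha}\le Cnb^{1-\alpha}=C\tau/\sqrt h,
$$
(10) shows that the second sum is $O_P\big(\tau\log n/(w_n\sqrt h)\big)=o_P(\tau)$.

Finally, choose $\beta+\frac12<a_1<\alpha<a_2<1$. For $a\in[a_1,a_2]$ we have $G_a\le G_{a_1}+G_{a_2}$, which is integrable by (8) and (9). Dominated convergence and (10) give $\hat\sigma_3/\sigma_3\to1$ in probability. Section 4 and Slutsky's lemma give the stated limit.

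Omitting $D_n$ adds $(1+o_P(1))D_n/\sigma_3$ to the statistic. This preserves the limit exactly when $D_n/\sigma_3\to0$. ∎

## 6. Why the corrections are necessary

**1. The domain $\mathcal D$.** The constant $A_\alpha$ of [GWY] is defined as the integral of $G_\alpha$ over $(0,\infty)^3$, although the variance computation there arrives at the domain $z>x$. The extra region $0<z<x$ contributes a positive amount, because $K$ has mass $\frac12$ on $(0,\infty)$. With the printed normalisation, the limit is therefore $N(0,\rho)$ with $\rho=A_\alpha^{-1}\int_{\mathcal D}G_\alpha<1$.

**2. The term $D_n$.** Take $\psi_j=j^{-a}$ for $j\ge1$ and $\psi_j=0$ otherwise, with $a=(1+\alpha)/2$ and normal innovations. Up to scale, this is the process in Example 4.1 of [GWY]. For $k\ge1$, let $g(x)=x^{-a}(x+k)^{-a}$. Then
$$
\gamma(k)=\sum_{j\ge1}g(j),\qquad \int_0^\infty g=\eta k^{-\alpha},\qquad \eta=\int_0^\infty x^{-a}(1+x)^{-a}dx.
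$$
Since $g$ decreases, $\eta k^{-\alpha}-\gamma(k)$ lies between $\int_0^1g-g(1)$ and $\int_0^1g$. It is thus positive and of exact order $k^{-a}=o(k^{-\alpha})$.

Take $K$ Gaussian, $h=n^{-1/2}$, and all estimators equal to the true values. Then $-D_n/\tau\ge c\,nb^{1-a}/\tau=c\,n^{\alpha/4}$ for some $c>0$. The statistic of the printed Theorem 2.2 tends to $-\infty$ in probability.

**3. The factor in Theorem 1(ii).** For $\alpha<\frac12$, the bandwidth $h=1/n$ is allowed. The printed statistic $\hat M/\hat\sigma_2$ then converges to $(1+K(0)/\varphi)^{-1}\chi_1^2$. By (7), deleting the terms $s=t$ from $\hat\varphi$ removes the factor for every allowed bandwidth.

**4. The envelope (1).** Assumption 2.5 of [GWY] asks for a continuous second derivative, with moment conditions at $\theta_0$ only. Their proof bounds the Taylor remainder by $C|\theta-\theta_0|^2\|\partial_\theta^2m_{\theta_0}(x)\|$, which is an instance of (1) but does not follow from that assumption.

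The assumption alone is insufficient. Take Cauchy regressors and
$$
m_\theta(x)=\theta+\theta^2+\theta^3\exp x,\qquad \theta_0=0,\qquad \tilde\theta=n^{-1/2}.
$$
The largest $X_t$ and its gap to the second largest are both of order $n$. So with probability tending to one both exceed $\sqrt n$, and also $\max_t|e_t|\le n$. If $R=\max_t|\hat e_t|$, every other residual is then at most $Cn^{5/2}\exp(-\sqrt n)R$ in absolute value. In case (i), with probability tending to one,
$$
|\hat M|\le Cn^{9/2}\exp(-\sqrt n)R^2,\qquad \hat\sigma_1\ge c\sqrt h\,R^2.
$$
Hence $\hat M/\hat\sigma_1\to0$ in probability.

**5. Continuity of $K$ in (F).** Without such a condition, $K$ may be redefined to vanish on the rationals. Then $W=0$ whenever $nh$ is an integer.
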